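\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\thesection}{\Alph{section}}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{intro-theorem}{Theorem}
\expandafter\renewcommand\csname theintro-theorem\endcsname{\Alph{intro-theorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\shO}{\mathscr{O}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\frm}{\mathfrak{m}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Hodge ideals and Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Musta\c{t}\u{a} and Popa that a reduced
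divisor on a smooth $n$-dimensional variety is smooth if its $k$-th Hodge ideal
is trivial for one $k\geq (n-1)/2$. The proof takes place on a single log
resolution and uses one homotopy between maps to a Koszul complex. The same
method gives their bounds for Hodge ideals by symbolic powers and by the adjoint
ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a reduced effective divisor on a smooth complex variety $X$ of
dimension $n$. The $\Dmod_X$-module $\shO_X(*D)$ has two natural filtrations: the
one by pole order, with terms $\shO_X\big((k+1)D\big)$ for $k\geq 0$, and Saito's
Hodge filtration $F_\bullet$, which is contained in it \cite{Sai90},
\cite{Sai93}. The \emph{Hodge ideals} $I_k(D)$ record the difference:
$$F_k\shO_X(*D)=I_k(D)\cdot\shO_X\big((k+1)D\big)\quad\text{for}\quad k\geq 0.$$
Musta\c{t}\u{a} and Popa introduced these ideals in \cite{MP19}, defining them on
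a log resolution. The purpose of this note is to give a direct proof of their
main criterion.

\begin{intro-theorem}[{\cite[Theorem A]{MP19}}]\label{thm_smooth}
For $X$ and $D$ as above, each of these conditions implies the others:
\begin{enumerate}
\item The divisor $D$ is smooth.
\item The Hodge filtration on $\shO_X(*D)$ equals the pole order filtration.
\item Every Hodge ideal $I_k(D)$ is equal to $\shO_X$.
\item There is an integer $k\geq\frac{n-1}{2}$ with $I_k(D)=\shO_X$.
\end{enumerate}
\end{intro-theorem}

The substance is the implication (4)$\Rightarrow$(1). In \cite{MP19} it is
derived from the following estimate, which we also recover in full. We write
$I_W^{(q)}$ for the ideal of functions vanishing to order at least $q$ at the
generic point of $W$.

\begin{intro-theorem}[{\cite[Theorem E]{MP19}}]\label{thm_order}
If $W\subseteq X$ is an irreducible closed subset of codimension $r$ along which
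$D$ has multiplicity $m$, then for all $k\geq 0$
$$I_k(D)\subseteq I_W^{(q)},\quad\text{with}\quad q=\min\{m-1,\,(k+1)m-r\}.$$
\end{intro-theorem}

The first step of our argument also yields, in a few lines, the comparison with
the adjoint ideal.

\begin{intro-theorem}[{\cite[Theorem C]{MP19}}]\label{thm_adjoint}
For $k\geq 1$, the ideal $I_k(D)$ is contained in $\adj(D)$. In particular, its
triviality forces $D$ to be normal, with rational singularities.
\end{intro-theorem}

We know of two earlier routes to Theorem~\ref{thm_smooth}. The original one
\cite[\S\S20--21]{MP19} first computes Hodge ideals of ordinary singularities,
using the cohomology of twisted logarithmic forms on projective space. It then
reaches arbitrary singularities through the restriction and semicontinuity
theorems of \cite{MP18}, which are proved with mixed Hodge modules. Later
multiplicity bounds, for minimal exponents \cite[Theorem E]{MP20} and for higher
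multiplier ideals \cite{SY23}, follow the same pattern.

The second and shorter route is due to Saito. He showed that $I_k(D)=\shO_X$ if
and only if the minimal exponent $\widetilde{\alpha}_D$ is at least $k+1$
\cite[Corollary 1]{Sai16}, and he had proved earlier that
$\widetilde{\alpha}_D\leq n/2$ for singular $D$ \cite[Theorem 0.4]{Sai94}. These
two results rest on the theory of Hodge modules and on the microlocal
$V$-filtration. The equivalence of (1) and (3) alone can also be deduced from a
bound on the generation level of the Hodge filtration; see
\cite[Corollary 9.6]{MP22}.

The proof below uses none of these results. Starting from the definition of
$I_k(D)$, it needs only resolution of singularities and the equality
$\mathbf{R}f_*\omega_Y=\omega_X$ for a resolution $f\colon Y\to X$ of the smooth
variety $X$. Here is the idea. Let $h$ be an equation of $D$. Evaluating symbols
of differential operators on $dh$ maps the complex that defines $I_k(D)$ to the
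Koszul complex of a point $z\in D$, pulled back to $Y$. On hypercohomology, this
map reads off the value at $z$ of an element of $I_k(D)$. If $z$ is singular,
then the partial derivatives of $h$ are Koszul boundaries, and this provides a
homotopy to a map concentrated in degree $-k$. A count of orders of vanishing
shows that, for $2(k+1)>n$, the new map factors through an exact complex. Hence
the value at $z$ is zero.

Several ingredients are borrowed. The Eagon--Northcott shape of the graded pieces
of the defining complex is observed in \cite[\S3 and \S16]{MP19}, and
Lemma~\ref{lem_leading} is a version of the leading term computation behind
Griffiths' reduction of pole order \cite{Gri69}. The exact subcomplex of a Koszul
complex on a blow-up comes from the Brian\c{c}on--Skoda theorem: see \cite{LT81},
\cite[\S9.6]{Laz04}, and especially \cite{MMRS25}, where it is used, as here, to
kill a hypercohomology class. Expressing $h$ and its derivatives as Koszul
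boundaries is familiar from matrix factorizations, as in \cite{PV12}. What we
have not found in the literature is their combination in
Proposition~\ref{prop_criterion}.

Theorem~\ref{thm_smooth} is proved in \S\S\ref{scn_def}--\ref{scn_smooth}, and the
last two subsections contain the proofs of Theorems~\ref{thm_order} and
\ref{thm_adjoint}. We do not address the results of \cite{MP19} on vanishing and
on the generation level.

\section{Preliminaries}

All three theorems are local. We therefore assume that $X=\operatorname{Spec}R$,
that $D$ is defined by $h\in R$, and that $x_1,\ldots,x_n\in R$ are algebraic
coordinates. We denote the dual vector fields by $\partial_1,\ldots,\partial_n$
and put $dx=dx_1\wedge\cdots\wedge dx_n$.

\subsection{The definition of Hodge ideals}\label{scn_def}
Let $f\colon Y\to X$ be a log resolution of $(X,D)$ that is an isomorphism over
$X\smallsetminus D$, and let $E=(f^*D)_{\rm red}$. Functions and forms on $X$ are
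identified with their pull-backs to $Y$. Let $C_k$ be the complex on $Y$, in
degrees $-n,\ldots,0$, with terms
$$C_k^{-p}=\Omega_Y^{n-p}(\log E)\otimes_{\shO_Y}f^*F_{k-p}\Dmod_X$$
and differential
$$\eta\otimes Q\longmapsto d\eta\otimes Q+\sum_{j=1}^n(dx_j\wedge\eta)\otimes\partial_jQ.$$
Here $F_\bullet\Dmod_X$ is the order filtration. Differential operators on $X$
act on rational top forms on the right, by $(a\,dx)\cdot\partial_j=-\partial_j(a)\,dx$.
The map $C_k^0\to\omega_Y(*E)$ given by $\eta\otimes Q\mapsto\eta\cdot Q$ vanishes
on boundaries, so it induces
$$\varepsilon\colon\HH^0(Y,C_k)\longrightarrow H^0\big(Y,\omega_Y(*E)\big)=R[1/h]\,dx.$$
By definition \cite[\S9]{MP19}, the Hodge ideal is determined by
\begin{equation}\label{eq_def}
\operatorname{Im}(\varepsilon)=I_k(D)\cdot\frac{dx}{h^{k+1}}.
\end{equation}
This is Saito's construction of the Hodge filtration, written out on $Y$
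\cite[\S12]{MP19}. That $I_k(D)\subseteq R$ will be seen again in
Lemma~\ref{lem_leading}.

The ideal $I_k(D)$ does not depend on $f$, so we may choose $f$ conveniently. For
Theorems~\ref{thm_smooth} and \ref{thm_order} only the trivial half of this fact
is needed. Indeed, pull-back of logarithmic forms commutes with $\varepsilon$, so
an upper bound for $\operatorname{Im}(\varepsilon)$ may be checked on any
resolution dominating $Y$.

\subsection{Koszul complexes and symmetric powers}
Given $t_1,\ldots,t_r\in R$, let $K(t)$ be their Koszul complex \emph{on $Y$}.
This is the exterior algebra over $\shO_Y$ on generators $e_1,\ldots,e_r$ of
degree $-1$, with the derivation $\delta$ given by $\delta e_i=t_i$. Its basis
elements are denoted by $e_J$, for $J\subseteq\{1,\ldots,r\}$.

Since $X$ is smooth, we have $f_*\omega_Y=\omega_X$, and $R^if_*\omega_Y=0$ for
$i>0$ by the Grauert--Riemenschneider theorem \cite[Theorem 4.3.9]{Laz04}. The
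hypercohomology of $\omega_Y\otimes K(t)$ is thus computed by global sections,
and
\begin{equation}\label{eq_koszul}
\HH^0\big(Y,\omega_Y\otimes K(t)\big)=\big(R/(t_1,\ldots,t_r)\big)\,dx.
\end{equation}

Let $T=T_Y(-\log E)$ be the dual of $\Omega^1_Y(\log E)$. We consider the
two-term complex, in degrees $-1$ and $0$,
$$P=\big[\,T\overset{df}{\longrightarrow}f^*T_X\,\big],\qquad
df(\tau)=\sum_j\tau(x_j)\partial_j.$$
Its graded symmetric power $S^kP$ has $\bigwedge^pT\otimes S^{k-p}f^*T_X$ in
degree $-p$, and its differential is the derivation extending $df$. Since $K(t)$
is graded commutative, an $\shO_Y$-linear morphism of complexes
$\varphi\colon P\to K(t)$ induces a morphism of complexes
$$\varphi_k\colon S^kP\longrightarrow K(t),\qquad
\xi_1\cdots\xi_k\longmapsto\varphi(\xi_1)\cdots\varphi(\xi_k).$$

\begin{lemma}\label{lem_homotopy}
If $\varphi,\psi\colon P\to K(t)$ are $\shO_Y$-linearly homotopic, then so are
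$\varphi_k$ and $\psi_k$.
\end{lemma}

\begin{proof}
Changing one factor at a time shows that $\varphi^{\otimes k}$ is homotopic to
$\psi^{\otimes k}$. Now precompose with the symmetrization
$S^kP\to P^{\otimes k}$, which is a morphism of complexes splitting the
projection, and compose with the product $K(t)^{\otimes k}\to K(t)$.
\end{proof}

\begin{lemma}\label{lem_orders}
Let $I=(x_1,\ldots,x_r)$. Suppose that $h\in I^m$ for some $m\geq 1$, and that
$I\cdot\shO_Y=\shO_Y(-F)$ for a divisor $F$.
\begin{enumerate}
\item[i)] If $\tau$ is a local section of $T$ and $j\leq r$, then
$\tau(x_j)\in\shO_Y(-F)$.
\item[ii)] We have $\shO_Y(E-f^*D)\subseteq\shO_Y\big(-(m-1)F\big)$.
\item[iii)] If $t_i=x_i^{w_i}$ for $1\leq i\leq r$, with $w_i\geq 1$, then
$$L=\bigoplus_J\shO_Y\Big(-\sum_{i\notin J}w_iF\Big)\,e_J$$
is an exact subcomplex of $K(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f^*D\geq mF$, the divisor $F$ is supported on $E$. Hence logarithmic vector
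fields preserve $\shO_Y(-F)$, which gives i). The divisor $f^*D-E$ is effective,
and along the components of $F$ it is at least $mF-F_{\rm red}\geq(m-1)F$. This
gives ii).

For iii), note that $\delta$ preserves $L$ because $t_i\in\shO_Y(-w_iF)$. Near any
point of $Y$, some $x_i$ generates $\shO_Y(-F)$. There, multiplication by
$e_i/t_i$ preserves $L$, and it is a contracting homotopy since
$\delta(e_i/t_i)=1$.
\end{proof}

\section{Symbols and Hodge ideals}

\subsection{The leading term}
In the quotient $C_k/C_{k-1}$, the term $d\eta\otimes Q$ of the differential
disappears. Contraction identifies $\omega_Y(E)\otimes\bigwedge^pT$ with
$\Omega_Y^{n-p}(\log E)$, and for a top form $\eta$ we have
$$dx_j\wedge\iota_{\tau_1}\cdots\iota_{\tau_p}\eta=
\sum_{\ell=1}^p(-1)^{\ell-1}\tau_\ell(x_j)\,
\iota_{\tau_1}\cdots\widehat{\iota_{\tau_\ell}}\cdots\iota_{\tau_p}\eta.$$
It follows that $C_k/C_{k-1}\simeq\omega_Y(E)\otimes S^kP$ as complexes.
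Multiplication by $h$ maps $\omega_Y(E)$ onto $\omega_Y(E-f^*D)\subseteq\omega_Y$.
Every morphism $\varphi\colon P\to K(t)$ thus gives a morphism of complexes
\begin{equation}\label{eq_rho}
\rho_\varphi\colon C_k\longrightarrow\omega_Y(E)\otimes S^kP
\xrightarrow{\ h\otimes\varphi_k\ }\omega_Y\otimes K(t).
\end{equation}
We use the same notation for the induced map on $\HH^0$.

The basic example takes values in $K(h)=[\shO_Ye\to\shO_Y]$, where $\delta e=h$.
Since $dh/h$ is a section of $\Omega^1_Y(\log E)$, we can define
$\lambda\colon P\to K(h)$ by
$$\lambda(\partial_j)=\partial_jh\qquad\text{and}\qquad
\lambda(\tau)=\frac{\tau(h)}{h}\,e\quad\text{for }\tau\in T.$$
It commutes with the differentials by the chain rule.

\begin{lemma}\label{lem_leading}
Let $u\in\HH^0(Y,C_k)$, and write $\varepsilon(u)=a\,dx/h^{k+1}$. Then $a\in R$,
and under the identification \eqref{eq_koszul} we have
$$k!\,\rho_\lambda(u)=a\,dx\quad\text{in}\quad\big(R/(h)\big)\,dx.$$
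\end{lemma}

\begin{proof}
Both $\varepsilon$ and $\rho_\lambda$ commute with restriction to affine open
subsets of $X$. Since $X$ is normal and $D$ is reduced, the two assertions can be
checked near the generic points of $D$, over which $f$ is an isomorphism. We may
therefore assume that $Y=X$. The terms of $C_k$ are then coherent sheaves on an
affine variety, so $u$ is represented by a global section of $C_k^0$, say
$$\sum_{|\alpha|\leq k}\frac{c_\alpha\,dx}{h}\otimes\partial^\alpha,
\quad\text{with}\quad c_\alpha\in R.$$
By the Leibniz rule,
$$a=h^{k+1}\sum_{|\alpha|\leq k}(-\partial)^\alpha\Big(\frac{c_\alpha}{h}\Big)
\ \in\ k!\sum_{|\alpha|=k}c_\alpha\prod_j(\partial_jh)^{\alpha_j}+hR.$$
The last sum, multiplied by $dx$, represents $\rho_\lambda(u)$.
\end{proof}

\subsection{A containment criterion}
The next statement is the main point of the paper.

\begin{proposition}\label{prop_criterion}
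Let $t_1,\ldots,t_r\in R$, and let $g,b_1,\ldots,b_n\in\bigoplus_iRe_i$ satisfy
$$\delta g=h\qquad\text{and}\qquad\delta b_j=\partial_jh.$$
For a local section $\tau$ of $T$, put
$$\psi(\tau)=\frac{\tau(h)}{h}\,g-\sum_{j=1}^n\tau(x_j)\,b_j.$$
Suppose that an exact subcomplex of $\shO_Y$-modules $L\subseteq K(t)$ contains
all products
\begin{equation}\label{eq_products}
s\,\psi(\tau_1)\cdots\psi(\tau_k),\quad\text{with}\quad
s\in\shO_Y(E-f^*D)\ \text{ and }\ \tau_1,\ldots,\tau_k\in T.
\end{equation}
Then $I_k(D)\subseteq(t_1,\ldots,t_r)$.
\end{proposition}

\begin{proof}
Let $a\in I_k(D)$, and choose $u$ with $\varepsilon(u)=a\,dx/h^{k+1}$. Sending $e$
to $g$ defines a morphism of differential graded algebras
$\gamma\colon K(h)\to K(t)$. In terms of \eqref{eq_koszul}, it induces the
projection $R/(h)\to R/(t_1,\ldots,t_r)$. If $\varphi=\gamma\circ\lambda$, then
$\varphi_k=\gamma\circ\lambda_k$, so Lemma~\ref{lem_leading} gives
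$$k!\,\rho_\varphi(u)=a\,dx\quad\text{in}\quad\big(R/(t_1,\ldots,t_r)\big)\,dx.$$
We have to show that $\rho_\varphi(u)=0$.

Let $b\colon f^*T_X\to K(t)^{-1}$ be the $\shO_Y$-linear map with
$b(\partial_j)=b_j$, regarded as a homotopy. The morphism
$$\varphi-(\delta\circ b+b\circ df)\colon P\longrightarrow K(t)$$
is zero on $f^*T_X$ and equals $\psi$ on $T$; we denote it by $\psi$ as well. By
Lemma~\ref{lem_homotopy}, we have $\rho_\varphi(u)=\rho_\psi(u)$.

Now $\psi_k$ kills every monomial with a factor in $f^*T_X$, and it maps
$\tau_1\wedge\cdots\wedge\tau_k$ to $\psi(\tau_1)\cdots\psi(\tau_k)$. By
hypothesis, the morphism of complexes $\rho_\psi$ therefore factors through
$\omega_Y\otimes L$. This complex is exact, hence $\rho_\psi(u)=0$.
\end{proof}

\section{Local study of Hodge ideals}

\subsection{The smoothness criterion}\label{scn_smooth}
It remains to count orders of vanishing.

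\begin{proposition}\label{prop_point}
If $z\in D$ is a point of multiplicity $m\geq 2$ and $(k+1)m>n$, then $I_k(D)$ is
contained in the ideal $\frm$ of $z$.
\end{proposition}

\begin{proof}
We may assume that $\frm=(x_1,\ldots,x_n)$, and we choose $f$ so that
$\frm\cdot\shO_Y=\shO_Y(-F)$ for a divisor $F$. Take $t_i=x_i$ for
$1\leq i\leq n$. By Lemma~\ref{lem_orders}~iii), the complex $K(t)$ has an exact
subcomplex $L$ with
$$L^{-k}=\shO_Y\big(-(n-k)F\big)\cdot K(t)^{-k}.$$

Since $h\in\frm^m$ and $\partial_jh\in\frm^{m-1}\subseteq\frm$, we can choose $g$
with coefficients in $\frm^{m-1}$, and the $b_j$ with coefficients in
$\frm^{m-2}$. By Lemma~\ref{lem_orders}~i), the coefficients of $\psi(\tau)$ lie
in $\shO_Y\big(-(m-1)F\big)$. By Lemma~\ref{lem_orders}~ii), so does every
$s\in\shO_Y(E-f^*D)$. The coefficients of the products \eqref{eq_products} thus
lie in $\shO_Y\big(-(k+1)(m-1)F\big)$. The hypothesis $(k+1)m>n$ says precisely
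that
$$(k+1)(m-1)\geq n-k.$$
Hence these products lie in $L$, and Proposition~\ref{prop_criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_smooth}]
Conditions (2) and (3) are equivalent by definition, and (3) implies (4).

Suppose that $D$ is smooth. Near a point of $D$ we may take $h=x_1$. Then $dx/x_1$
is a section of $\omega_Y(E)$, and
$$\varepsilon\Big(\frac{dx}{x_1}\otimes\partial_1^k\Big)=k!\,\frac{dx}{x_1^{k+1}},$$
so $1\in I_k(D)$. Away from $D$, the same conclusion follows from
$\varepsilon(dx\otimes 1)=dx$. Thus (1) implies (3).

Finally, suppose that $D$ has a point of multiplicity $m\geq 2$. If
$k\geq\frac{n-1}{2}$, then $(k+1)m\geq 2k+2>n$, and
Proposition~\ref{prop_point} shows that $I_k(D)\neq\shO_X$. Thus (4) implies (1).
\end{proof}

\begin{remark}
The homotopy is what produces the sharp bound. Without it, the degree $0$
component of $\rho_\varphi$ would have to land in $\omega_Y\otimes L^0=\omega_Y(-nF)$.
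The same count would then require $(k+1)(m-1)\geq n$, that is, $k\geq n-1$ for a
double point. Proposition~\ref{prop_point} itself cannot be improved: at an
ordinary singularity, $I_k(D)$ is trivial whenever $(k+1)m\leq n$
\cite[Theorem D]{MP19}.
\end{remark}

\subsection{Symbolic powers}
For Theorem~\ref{thm_order} we repeat the count, with the coordinates replaced by
their powers.

\begin{proof}[Proof of Theorem~\ref{thm_order}]
We may assume that $q\geq 1$. The assertion only concerns the generic point of
$W$, so after shrinking $X$ we may assume that $I_W=(x_1,\ldots,x_r)$ and
$h\in I_W^m$. Choose $f$ so that $I_W\cdot\shO_Y=\shO_Y(-F)$ for a divisor $F$.

Fix positive integers $w_1,\ldots,w_r$ with $\sum_iw_i=q+r-1$, and put
$t_i=x_i^{w_i}$. We have $w_i\leq q$, and every monomial of degree at least $q$ in
$x_1,\ldots,x_r$ is divisible by some $t_i$. Therefore
$$I_W^p=\sum_{i=1}^rt_i\,I_W^{p-w_i}\quad\text{for all}\quad p\geq q.$$
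Note that $\partial_jh\in I_W^{m-1}$ for $j\leq r$, while $\partial_jh\in I_W^m$
for $j>r$. Since $m-1\geq q$, we can choose $g$ and the $b_j$ so that the
coefficient of $e_i$ lies
\begin{itemize}
\item in $I_W^{m-w_i}$, for $g$ and for the $b_j$ with $j>r$;
\item in $I_W^{m-1-w_i}$, for the $b_j$ with $j\leq r$.
\end{itemize}
By Lemma~\ref{lem_orders}~i), the coefficient of $e_i$ in $\psi(\tau)$ lies in
$\shO_Y\big(-(m-w_i)F\big)$. By Lemma~\ref{lem_orders}~ii), the coefficient of
$e_J$ in a product \eqref{eq_products} then lies in $\shO_Y(-c_JF)$, where
$$c_J=(m-1)+km-\sum_{i\in J}w_i\ \geq\ (q+r-1)-\sum_{i\in J}w_i
=\sum_{i\notin J}w_i.$$
These products thus belong to the exact complex of Lemma~\ref{lem_orders}~iii),
and Proposition~\ref{prop_criterion} gives
$$I_k(D)\subseteq(x_1^{w_1},\ldots,x_r^{w_r}).$$

Now expand $a\in I_k(D)$ in the completion of the local ring $\shO_{X,W}$, which
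is a power series ring in $x_1,\ldots,x_r$ over a field. If a monomial $x^\nu$ of
degree less than $q$ occurred in $a$, we could choose the $w_i$ above with
$w_i>\nu_i$ for all $i$, contradicting the last inclusion. Hence
$a\in I_W^{(q)}$.
\end{proof}

\subsection{The adjoint ideal}
This last application needs only Lemma~\ref{lem_leading}. Choose $f$ to be an
isomorphism over $X\smallsetminus D_{\rm sing}$, and such that the strict
transform $\widetilde{D}$ of $D$ is smooth. The adjoint ideal is defined by
$$\adj(D)\,dx=H^0\big(Y,\omega_Y(\widetilde{D}-f^*D)\big),$$
and it contains $h$. It is trivial if and only if $D$ is normal with rational
singularities \cite[Proposition 9.3.48]{Laz04}.

\begin{proof}[Proof of Theorem~\ref{thm_adjoint}]
The divisor $E-\widetilde{D}$ is reduced and lies over $D_{\rm sing}$, so every
$\partial_jh$ vanishes along it. For $k\geq 1$, the degree $0$ component of
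$\rho_\lambda$ therefore takes values in
$$(\partial_1h,\ldots,\partial_nh)\cdot\omega_Y(E-f^*D)\subseteq
\omega_Y(\widetilde{D}-f^*D).$$
In other words, $\rho_\lambda$ factors through the subcomplex
$$N=\big[\,\omega_Y\overset{h}{\longrightarrow}\omega_Y(\widetilde{D}-f^*D)\,\big]
\subseteq\omega_Y\otimes K(h).$$
Since $H^1(Y,\omega_Y)=0$, every class in $\HH^0(Y,N)$ comes from
$H^0(Y,N^0)=\adj(D)\,dx$. We conclude from Lemma~\ref{lem_leading} that
$I_k(D)\subseteq\adj(D)+(h)=\adj(D)$.
\end{proof}

\end{document}
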